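# The spectral localizer needs no spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the finite-volume spectral localizer, built from the Hamiltonian itself, computes the strong topological invariant when the Fermi energy lies in a mobility gap. This holds in every dimension and every Altland–Zirnbauer class. We bound the failure probability with an optimal exponent and show that the disorder-averaged half-signature converges to the index. A radius of order $\kappa^{-1/2}$ suffices, where $\kappa$ is the tuning parameter. In two dimensions the localization hypothesis can be weakened to logarithmic decay of the Kubo conductivity. We also extend Kaad's localizer formula in $KK$-theory to non-invertible operators.

## 1. Introduction

Let $H$ be a lattice Hamiltonian with Fermi energy $0$. In two dimensions its spectral localizer is the restriction of
$$\begin{pmatrix}H&\kappa(X_1-iX_2)\\ \kappa(X_1+iX_2)&-H\end{pmatrix}=\kappa D+\gamma H$$
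to a disc of radius $\rho$.

**Known results.** Suppose $H$ has a spectral gap $g$. Loring and Schulz-Baldes [LS1, LS2] proved that half the signature of the localizer is the topological index, provided
$$\kappa<\frac{g^3}{12\|H\|\,\|[D,H]\|},\qquad \rho>\frac{2g}{\kappa}.$$
Doll and Schulz-Baldes [DS] treated the $\mathbb Z_2$ invariants. Kaad [K], Li and Mesland [LM], and van den Dungen [vD] developed the method in $KK$-theory. There are also versions for a local gap [CS] and for unbounded gapped Hamiltonians [SB2].

Quantum Hall plateaux, however, occur in a *mobility gap*, where the Fermi energy lies in dense localized spectrum. The index is still defined there [BES, AG, PS]. The localizer was expected from the outset to work in this regime [LS1], and numerical evidence was given in [LSS]. The survey [SB1, §5] records that "no proof is available", and the problem is raised again in [BSW, §1.3].

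The strongest previous result is due to Stoiber [St], who applies the localizer to $\operatorname{sgn}H$ in place of $H$ and deduces stability of the invariants. This takes as input the infinite-volume Fermi projection, which the method is designed to avoid computing.

**New results.** We solve the problem for $H$ itself (Theorems 1–3), and prove a corresponding result for Hilbert $C^*$-modules (Theorem 4). The gapped theorems are used as inputs, and localization is a hypothesis. Theorem 5 shows that our exponents are optimal. It also shows that locality of $\operatorname{sgn}H$ alone does not suffice.

**The idea.** One has
$$(\kappa D+\gamma H)^2=\kappa^2D^2+H^2-\kappa\gamma[D,H].$$
The gapped proofs dominate the last term by $g^2$. We show that in an insulator the velocity $[D,H]$ factors through $H$ as a quadratic form. The last term is then a small multiple of $\|H\psi\|\cdot\kappa\|D\psi\|$, except in a region around the origin whose size does not depend on $\kappa$. In that region it is enough that $0$ is not an eigenvalue of $H$.

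## 2. Setting and results

### 2.1 The localizer index

Let $\mathbb L=(\mathbb Z+\frac12)^d$ and $B_\rho=\{x\in\mathbb L:|x|\le\rho\}$. Let $\pi_\Lambda$ be the projection onto the sites in $\Lambda\subset\mathbb L$. Hamiltonians are self-adjoint operators on $\ell^2(\mathbb L,\mathbb C^N)$. For a constant $v>0$ we assume
$$\|H\|_\sharp:=\sum_{z\in\mathbb Z^d}\max(1,|z|^2)\,\sup_y\|H(y+z,y)\|\le v .$$

Let $\Gamma_1,\dots,\Gamma_d,\gamma$ be anticommuting self-adjoint unitary matrices acting on an additional tensor factor, and put $D=\sum_j\Gamma_jX_j$. Then $|D|=|X|\ge\frac12$ and $\|[D,H]\|\le v$. For finite $\Lambda$ define the matrix
$$L_\Lambda(T,D')=\pi_\Lambda(D'+\gamma T)\pi_\Lambda\quad\text{on }\operatorname{ran}\pi_\Lambda .$$
Here $D'$ is an odd function of $D$ that is positive on $(0,\infty)$. The usual localizer is $L_\Lambda(H,\kappa D)$.

Fix an Altland–Zirnbauer class with on-site symmetries whose strong invariant takes values in $\mathbb Z$ or $\mathbb Z_2$. This invariant, $\operatorname{Ind}(H)$, is defined when $\ker H=0$ and $[\operatorname{sgn}D,\operatorname{sgn}H]$ is compact. It depends only on these two signs [GS; St, §2]. For example, in class A with $d=2$,
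$$\operatorname{Ind}(H)=\operatorname{index}\Big(Q\tfrac{X_1+iX_2}{|X|}Q+1-Q\Big),\qquad Q=1_{(0,\infty)}(H).$$

For $T$ in the class, the *localizer index* $\nu_\Lambda(T,D')$ is defined from the restriction of $L_\Lambda(T,D')$ to a fixed on-site reducing subspace [LS1, LS2, DS; St, §3].

- In the $\mathbb Z$ cases it is half the signature of this restriction, up to a fixed sign. In the example above, $\nu_\Lambda=\frac12\operatorname{Sig}L_\Lambda$.
- In the $\mathbb Z_2$ cases, $i$ times the restriction is real and skew-symmetric in a fixed on-site basis. Then $\nu_\Lambda$ is the sign of its Pfaffian, multiplied by the corresponding sign for $T=0$.

We use three facts. The first two follow from the definition, and the third is the cited gapped theorem.

**(F1)** $\nu_\Lambda$ is constant along continuous paths $(T,D')$ on which $L_\Lambda$ is invertible.

**(F2)** If $\Lambda\subset\Lambda'$, then $\nu_{\Lambda'}(\pi_\Lambda T\pi_\Lambda,D')=\nu_\Lambda(T,D')$.

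**(F3)** Suppose $T$ is invertible, $D'$ has compact resolvent, $T$ preserves $\operatorname{dom}D'$, and $[D',T]$ is bounded. Then $\nu_{B_\rho}(T,\kappa D')=\operatorname{Ind}(T)$ for all small $\kappa$ and all $\rho\ge\rho_0(\kappa)$.

### 2.2 Main theorems

Write $G_\eta=(H-i\eta)^{-1}$ and $|D|_r=(D^2+r^2)^{1/2}$. We consider two deterministic conditions.

**(Dyn)** There are $\delta,\beta>0$ such that, for every $k$,
$$\|g(H)(x,y)\|\le C_k(1+|y|)^\beta(1+|x-y|)^{-k}$$
for all Borel functions $|g|\le1$ that are constant on $(-\infty,-\delta]$ and on $[\delta,\infty)$.

**(Res)** $\displaystyle\int_{\mathbb R}\big\|[D,G_\eta]\,|D|_1^{-1}\big\|\,d\eta<\infty.$

Condition (Dyn) is a weakening of the standard mobility gap condition of Elgart, Graf and Schenker [EGS].

**Theorem 1.** *Let $\ker H=0$, and assume (Dyn) or (Res). Then $\operatorname{Ind}(H)$ is defined, and there is $\kappa_0>0$ with the following property. If*
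$$0<\kappa\le\kappa_0,\qquad \rho=(500\,v/\kappa)^{1/2},\qquad \Lambda\supset B_\rho\ \text{ is finite},$$
*then*
$$|L_\Lambda(H,\kappa D)|\ge\kappa/16\qquad\text{and}\qquad \nu_\Lambda(H,\kappa D)=\operatorname{Ind}(H).$$
*On the left-hand sides one may replace $H$ by any $H'$ in the same class with $\|H'\|_\sharp\le v$ and $\pi_{B_\rho}(H'-H)\pi_{B_\rho}=0$.*

For comparison, as $\kappa\to0$ the conditions of [LS2] require $\rho$ of order $\kappa^{-1}$. The admissibility condition of [K] requires order $\kappa^{-2/3}$.

In the next two theorems $H$ is random, and almost surely it lies in the given class and satisfies $\|H\|_\sharp\le v$. Neither independence nor ergodicity is assumed.

**Theorem 2.** *Suppose that, for some $\alpha>0$ and all $k,x,y$,*
$$\mathbb E\|\eta\,G_\eta(x,y)\|\le C_k(1+|x-y|)^{-k}\qquad(0<|\eta|\le1),\tag{Loc}$$
$$\mathbb E\operatorname{tr}1_{[-\eta,\eta]}(H)(x,x)\le C\eta^\alpha\qquad(\eta>0).\tag{Weg}$$
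*Then Theorem 1 applies almost surely. Moreover $\kappa_0$ can be chosen so that, for all $\varepsilon>0$ and $0<\kappa\le1$,*
$$\mathbb P(\kappa_0<\kappa)\le C_\varepsilon\,\kappa^{\alpha-\varepsilon}.$$
*In the $\mathbb Z$ cases, for every $p\ge1$ and $\rho=(500v/\kappa)^{1/2}$,*
$$\mathbb E\sup_{\Lambda\supset B_\rho}|\nu_\Lambda(H,\kappa D)-\operatorname{Ind}(H)|^p\le C_{p,\varepsilon}\,\kappa^{\alpha-\varepsilon}.$$

Both hypotheses follow from the Aizenman–Molchanov bound [AM] at the Fermi energy alone:
$$\mathbb E\|G_\eta(x,y)\|^s\le Ce^{-\mu|x-y|}\qquad\text{for some }0<s<1 .$$
Indeed, $\|\eta G_\eta(x,y)\|\le|\eta|^s\|G_\eta(x,y)\|^s$ and $1_{[-\eta,\eta]}(H)\le2\eta\operatorname{Im}G_\eta$, which give (Loc), and (Weg) with $\alpha=s$. A Wegner estimate gives $\alpha=1$. For ergodic models satisfying the Aizenman–Molchanov bound, the integer index is almost surely the Chern number, up to a sign convention [BES, AG, PS]. The averaged half-signature studied numerically in [LSS] therefore converges to it.

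**Theorem 3.** *Let $d\le2$, and let*
$$\sigma(\eta)=\sup_y\,\eta^2\sum_x|x-y|^2\,\mathbb E\|G_\eta(x,y)\|_{HS}^2 .$$
*Suppose that $\ker H=0$ almost surely, and that $\sigma(\eta)=O\big(|\log|\eta||^{-3-\delta}\big)$ as $\eta\to0$, for some $\delta>0$. Then Theorem 1 applies almost surely.*

For ergodic $H$, $\sigma(\eta)$ is, up to a constant, the longitudinal Kubo–Greenwood conductivity with damping $\eta$. No assumption is made on the spectral type.

Now let $\mathcal B$ be a $\sigma$-unital $C^*$-algebra, and let $\mathcal E$ be a countably generated Hilbert $\mathcal B$-module with grading $\gamma$. Let $D$ be odd, self-adjoint and regular, with compact resolvent. Let $H$ be bounded, even and self-adjoint. Assume that $H$ preserves $\operatorname{dom}D$ and that $[D,H]$ is bounded and adjointable.

Kaad's localizer is
$$L_{\kappa,\rho}=\Phi_\rho\gamma H\Phi_\rho+\kappa\Phi_{2\rho}D\Phi_{2\rho}-(1-\Phi_{2\rho}^4)^{1/2}\gamma,\qquad\Phi_\rho=\phi(D/\rho).$$
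Here $\phi$ is smooth, even, nonincreasing on $[0,\infty)$, supported in $[-1,1]$, and equal to $1$ on $[-\frac12,\frac12]$. Put $F_D=D|D|_1^{-1}$ and $Q=(1+\operatorname{sgn}H)/2$. Kaad [K, Thm. 1.1, Prop. 6.8] proves that $L_{\kappa,\rho}$ is invertible and
$$[(-\gamma,L_{\kappa,\rho})]=\big\langle[Q],[\mathcal E,F_D]\big\rangle\quad\text{in }K_0(\mathcal B),\tag{1}$$
provided $H$ is invertible, $\kappa\|[D,H]\|<\|H^{-1}\|^{-2}$, and $\rho$ is large.

**Theorem 4.** *In place of invertibility, assume that $H$ has dense range and satisfies (Res). Then $Q$ is an adjointable projection commuting with $F_D$ modulo compact operators. For all small $\kappa$ and all $\rho\ge\rho_0(\kappa)$, the operator $L_{\kappa,\rho}$ is invertible and (1) holds.*

Every invertible $H$ satisfies (Res), since $[D,G_\eta]=-G_\eta[D,H]G_\eta$.

**Theorem 5 (sharpness).** *Consider class A with $d=2$.*

*(a) Let $H$ have finite range and no spectrum in $(-2g,2g)$, and let $\rho\ge1$. The set of $E\in[-g,g]$ with $\nu_{B_\rho}(H-E,\kappa D)\ne0$ has measure at most $C\kappa\rho^2$. Thus the order $\kappa^{-1/2}$ of the radius is optimal.*

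*(b) For each $\alpha>0$ there is a model satisfying (Loc) and (Weg) for which $\mathbb P(\nu_\Lambda\ne\operatorname{Ind})\ge c\kappa^\alpha$, for all small $\kappa$ and arbitrarily large $\Lambda$.*

*(c) There is an injective $H$, with exponentially decaying hopping and with $\operatorname{sgn}H$ of finite range, for which the conclusion of Theorem 1 fails.*

## 3. The velocity factors through the Hamiltonian

In §§3–4 we work in the module setting, which contains the lattice setting as the case $\mathcal B=\mathbb C$. Assume that $H$ has dense range. Then $C_0(\mathbb R\setminus\{0\})$ acts nondegenerately through the functional calculus of $H$, so this calculus extends to $C_b(\mathbb R\setminus\{0\})$. Bounded, locally uniform convergence of functions on $\mathbb R\setminus\{0\}$ gives strong convergence. In particular $S=\operatorname{sgn}H$ is an even self-adjoint unitary. Put $J=[D,H]$.

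**Definition.** A number $r\ge1$ is a *$\theta$-length* if $S$ preserves $\operatorname{dom}D$ and, for all $\psi\in\operatorname{dom}D$,
$$\|\langle\gamma\psi,J\psi\rangle\|\le2\theta\,\|H\psi\|\,\big\||D|_r\psi\big\|,\qquad \|[D,S]\psi\|\le\theta\,\big\||D|_r\psi\big\|.\tag{2}$$
We call $H$ *insulating* if it has a $\theta$-length for every $\theta>0$. A *localization length* is a $\frac1{12}$-length.

Any number larger than a $\theta$-length is again a $\theta$-length.

**Lemma 6.** *Condition (Res) implies that $H$ is insulating. More precisely, $r\ge1$ is a $\theta$-length whenever*
$$I(r):=\int_{\mathbb R}\big\|[D,G_\eta]|D|_r^{-1}\big\|\,d\eta\le\theta .$$

*Proof.* The integrand decreases in $r$ and is at most $\|J\|/(\eta^2r)$. So $I(r)\to0$ by dominated convergence, and it suffices to prove the second statement.

Let $R_\eta=-i\eta G_\eta$. These contractions tend to $1$ as $\eta\to\infty$, and strongly to $0$ as $\eta\to0$. From $\partial_\eta R_\eta=-iHG_\eta^2$ and $[D,G_\eta]=-G_\eta JG_\eta$ we get
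$$\partial_\eta(R_\eta JR_\eta)=H\,\eta G_\eta\,[D,G_\eta]+[D,G_\eta]\,\eta G_\eta\,H .$$
Integrate over $(0,\infty)$ and use $[D,G_\eta]^*=-[D,G_{-\eta}]$. This gives
$$\|\langle\gamma\psi,J\psi\rangle\|\le\|H\psi\|\int_0^\infty\big(\|[D,G_\eta]\psi\|+\|[D,G_{-\eta}]\gamma\psi\|\big)\,d\eta\le I(r)\,\|H\psi\|\,\big\||D|_r\psi\big\|.$$

Next we represent $S$ by resolvents, as in [AG]. The operators
$$S_\epsilon=\frac1\pi\int_{\epsilon<|\eta|<1/\epsilon}G_\eta\,d\eta=\frac2\pi\big(\arctan(H/\epsilon)-\arctan(\epsilon H)\big)$$
converge strongly to $S$ as $\epsilon\to0$. For $\psi\in\operatorname{dom}D$, the vectors $[D,S_\epsilon]\psi$ converge by (Res), and their norms are at most $\pi^{-1}I(r)\||D|_r\psi\|$. Since $D$ is closed, $S\psi\in\operatorname{dom}D$ and the second bound in (2) holds. ∎

**Lemma 7.** *On the lattice, (Dyn) implies that $H$ is insulating.*

*Proof.* We may assume $\beta\ge\frac12$. Since $\|g(H)(x,y)\|\le1$, raising (Dyn) to the power $1/(2\beta)$ gives
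$$\|g(H)(x,y)\|\le C|y|^{1/2}(1+|x-y|)^{-d-2}.$$
Sum over the diagonals $x-y=z$, first for finitely supported $\psi$ and then by closure. It follows that $g(H)$ preserves $\operatorname{dom}D$ and
$$\|[D,g(H)]\psi\|\le A\,\big\||D|^{1/2}\psi\big\|,\tag{3}$$
with $A$ independent of $g$. This applies in particular to $S$.

Choose a smooth real function $\zeta$ with $\zeta(\lambda)=\lambda$ near $0$ and $|\zeta(\lambda)|\le|\lambda|$, constant on each side outside $(-\delta,\delta)$. Put $K=\zeta(H)$. Smooth functions of $H$ have bounded commutators with $D$, by Fourier transformation and the bound $\|[D,e^{itH}]\|\le|t|\|J\|$.

We now average over time, a device used for edge currents in [EGS]. The operators $Y_t=e^{-itK}De^{itK}-D$ are symmetric on $\operatorname{dom}D$. By (3) they satisfy $\|Y_t\psi\|\le A\||D|^{1/2}\psi\|$ for all $t$. Moreover
$$[D,K]=-i\,\partial_tY_t-[Y_t,K].$$
Average this over $t\in[0,\tau]$ and let $\tau\to\infty$. The first term disappears, and we obtain
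$$|\langle\gamma\psi,[D,K]\psi\rangle|\le2A\,\|H\psi\|\,\big\||D|^{1/2}\psi\big\|.$$

Finally, $H-K=HwH$, where $w$ is a smooth function of $H$. Hence $[D,H-K]=JwH+H[D,w]H+HwJ$, and
$$|\langle\gamma\psi,[D,H-K]\psi\rangle|\le C\|H\psi\|\|\psi\|.$$
For $r\ge1$, both $\|\psi\|$ and $\||D|^{1/2}\psi\|$ are at most $r^{-1/2}\||D|_r\psi\|$. So (2) holds with $\theta=O(r^{-1/2})$. ∎

## 4. Deformation to a gapped localizer

From now on $H$ is insulating and $\ell$ is a localization length. For an even operator $T$ put
$$\mu_T(\psi)=\max\{\|T\psi\|,\ \kappa\|D\psi\|\}.$$
We call $(T,\kappa)$ *nonresonant* if
$$2\kappa\ell\|\psi\|\le\mu_T(\psi)\qquad\text{for all }\psi\in\operatorname{dom}D.\tag{4}$$
This property persists when $\kappa$ is decreased.

**Lemma 8.** *The pair $(H,\kappa)$ is nonresonant for all small $\kappa$. On the lattice it is nonresonant whenever, for some $r\ge\ell$,*
$$\big\|1_{[-8\kappa r,\,8\kappa r]}(H)\,\pi_{B_{8r}}\big\|\le\tfrac12.\tag{5}$$

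*Proof.* It suffices to show that, for some $r\ge\ell$,
$$\|\psi\|\le\tfrac12\|\psi\|+\frac{\|D\psi\|}{8r}+\frac{\|H\psi\|}{8\kappa r}.$$
Since $|D|_1^{-1}$ is compact and $R_\eta\to0$ strongly, there is $\eta>0$ with $\|R_\eta|D|_1^{-1}\|\le1/(8\ell)$. The identity $\psi=R_\eta\psi+G_\eta H\psi$ then gives the inequality for $r=\ell$ and $\kappa\le\eta/(8\ell)$.

Under (5), let $P$ be the spectral projection appearing there. The inequality follows from
$$\psi=P\pi_{B_{8r}}\psi+P(1-\pi_{B_{8r}})\psi+(1-P)\psi.\qquad∎$$

**Lemma 9.** *Let $T=aH+tS$ with $a,t\ge0$, and let $L=\kappa D+\gamma T$. Then*
$$\|L\psi\|^2+\kappa^2\ell^2\|\psi\|^2\ge\tfrac34\,\mu_T(\psi)^2 .$$
*If $(T,\kappa)$ is nonresonant, then $\|L\psi\|^2\ge\frac12\mu_T(\psi)^2$.*

*Proof.* Let $q=\langle T\psi,T\psi\rangle+\kappa^2\langle|D|_\ell\psi,|D|_\ell\psi\rangle$. Expanding gives
$$\langle L\psi,L\psi\rangle+\kappa^2\ell^2\langle\psi,\psi\rangle=q-\kappa\langle\gamma\psi,[D,T]\psi\rangle .$$
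Since $|T|=a|H|+t$, both $a\|H\psi\|$ and $t\|\psi\|$ are at most $\|T\psi\|$. By (2), the last term therefore has norm at most
$$\tfrac3{12}\,\|T\psi\|\cdot\kappa\big\||D|_\ell\psi\big\|\le\tfrac14\|q\|.$$
As $\|q\|\ge\mu_T(\psi)^2$, the first claim follows. The second then follows from (4). ∎

The commutator $[D,S]$ can be unbounded. We repair this by slowing the growth of $D$, in the spirit of Baaj and Julg [BJ].

**Lemma 10.** *There is an odd, continuous, strictly increasing, unbounded function $f$ with $|f(x)|\le|x|$, such that $S$ preserves $\operatorname{dom}f(D)$ and $[f(D),S]$ is bounded and adjointable.*

*Proof.* Let $r$ be a $\theta$-length. We first show that
$$\|[\arctan(D/r),S]\|\le\pi\theta.\tag{6}$$
For $\chi\in C_c(\mathbb R)$ with $0\le\chi\le1$, put $S_\chi=\chi(D)S\chi(D)$ and $Z=[D,S_\chi]$. Then $Z$ is bounded and skew-adjoint, and $\|Z|D|_r^{-1}\|\le\theta$. The skew-adjoint operator $K=|D|_r^{-1/2}Z|D|_r^{-1/2}$ has the same spectral radius as $Z|D|_r^{-1}$. Hence $\|K\|\le\theta$.

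As a principal value, $\arctan(x/r)=\frac12\int_{|\lambda|>r}(x+i\lambda)^{-1}d\lambda$. With the normal operators $a_\lambda=|D|_r^{1/2}(D+i\lambda)^{-1}$ we obtain
$$[\arctan(D/r),S_\chi]=-\frac12\int_{|\lambda|>r}a_\lambda Ka_\lambda\,d\lambda .$$
For $|\lambda|>r$ we have $x^2+\lambda^2\ge\frac12(x^2+r^2+\lambda^2)$, so $\int_{|\lambda|>r}a_\lambda^*a_\lambda\,d\lambda\le2\pi$. By Cauchy–Schwarz the commutator has norm at most $\pi\theta$. Letting $\chi\to1$ proves (6).

Choose $2^{-n}$-lengths $r_n\ge2^n$ and set $f(x)=\sum_{n\ge1}\arctan(x/r_n)$. The partial sums converge to $f(D)$ on $\operatorname{dom}D$, which is an $S$-invariant core for $f(D)$. By (6), their commutators with $S$ converge in norm. The lemma follows because $f(D)$ is closed. ∎

The operator $f(D)$ has compact resolvent, so $[F_{f(D)},S]$ is compact [BJ]. The difference $F_{f(D)}-F_D$ is a $C_0$ function of $D$, hence compact. Therefore $[F_D,S]$ is compact, and the index pairings of $S$ with $D$ and with $f(D)$ are defined and equal.

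A *cutoff of radius $\rho$* is a pair $\Phi=\phi_1(D)$, $\Psi=\phi_2(D)$ with $\Psi\Phi=\Phi$. Here $\phi_1,\phi_2:\mathbb R\to[0,1]$ are even, continuous and compactly supported, and $\phi_1=1$ on $[-\rho,\rho]$.

**Proposition 11.** *Let $T_0=H+tS$ with $t\ge0$, and let $(T_0,\kappa)$ be nonresonant. For $m>0$ define*
$$(T_s,D_s)=\begin{cases}\big((1-s)T_0+smS,\ D\big),&0\le s\le1,\\ \big(mS,\ (2-s)D+(s-1)f(D)\big),&1\le s\le2.\end{cases}$$
*For every sufficiently large $m$ there is $\rho_*$ such that*
$$L_s^{\Phi,\Psi}=\Phi\gamma T_s\Phi+\kappa\Psi D_s\Psi-(1-\Psi^4)^{1/2}\gamma$$
*is invertible for all $s\in[0,2]$ and all cutoffs of radius $\rho_*$.*

*Proof.* Let $b=\ell+\|[f(D),S]\|$ and take $m\ge\max(\|T_0\|,4\kappa b)$. Put $L_s=\kappa D_s+\gamma T_s$ and $W=(1+f(D)^2)^{1/2}$. We claim that, for some $c>0$,
$$\|L_s\psi\|\ge c\|W\psi\|\qquad(\psi\in\operatorname{dom}D,\ 0\le s\le2).\tag{7}$$

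For $s\le1$ we have $|T_s|\ge|T_0|$, and both are functions of $H$. So $(T_s,\kappa)$ is nonresonant, and (7) follows from Lemma 9 and (4).

For $s\ge1$, the operator $|D_s|$ dominates both $(2-s)|D|$ and $|f(D)|$. By (2),
$$\|[D_s,S]\psi\|\le\tfrac1{12}\|D_s\psi\|+b\|\psi\|.$$
Let $\mu=\max(m\|\psi\|,\kappa\|D_s\psi\|)$. The cross term in $\langle L_s\psi,L_s\psi\rangle$ then has norm at most $(\frac1{12}+\frac14)\mu^2$. Hence $\|L_s\psi\|^2\ge\frac23\mu^2$, which proves (7).

Now expand the square of $L_s^{\Phi,\Psi}$ as in [K, Lemma 6.4], using $\Phi(1-\Psi^4)^{1/2}=0$. This gives
$$\langle L_s^{\Phi,\Psi}\psi,L_s^{\Phi,\Psi}\psi\rangle=q_1-q_2+q_3,$$
with the positive elements
$$\begin{aligned}q_1&=\langle L_s\Phi\psi,L_s\Phi\psi\rangle,\\ q_2&=\langle T_s\Phi\psi,(1-\Phi^2)T_s\Phi\psi\rangle,\\ q_3&=\big\langle\psi,\big(\kappa^2D_s^2(\Psi^4-\Phi^2)+1-\Psi^4\big)\psi\big\rangle .\end{aligned}$$

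The operators $T_sW^{-1}$ form a norm-compact set of compact operators. For large $\rho_*$ we therefore have $\|(1-\Phi^2)^{1/2}T_sW^{-1}\|\le c/2$, uniformly in $s$ and in the cutoff. By (7), $\|q_2\|\le\frac14\|q_1\|$.

Enlarge $\rho_*$ so that $\kappa f(\rho_*)\ge1$. The function defining $\Psi^4-\Phi^2$ is nonnegative on the spectrum of $D$ and vanishes on its intersection with $[-\rho_*,\rho_*]$. Hence $q_3\ge\langle\psi,(1-\Phi^2)\psi\rangle$, and
$$\|L_s^{\Phi,\Psi}\psi\|^2\ge\tfrac34\|q_1+q_3\|\ge\tfrac34\max\big\{c^2\|\Phi\psi\|^2,\ \|(1-\Phi^2)^{1/2}\psi\|^2\big\}.$$
The self-adjoint operator $L_s^{\Phi,\Psi}$ is thus bounded below, and so invertible. ∎

**Proof of Theorem 4.** By Lemmas 6 and 8, Proposition 11 applies with $T_0=H$ for all small $\kappa$. Take $m$ so large that also $\kappa\|[f(D),mS]\|<m^2$.

For $\rho\ge2\rho_*$, the pair $(\Phi,\Psi)=(\Phi_\rho,\Phi_{2\rho})$ is a cutoff of radius $\rho_*$, and $L_0^{\Phi,\Psi}=L_{\kappa,\rho}$. For large $\rho'$, the pair
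$$(\Phi',\Psi')=\big(\phi(f(D)/\rho'),\ \phi(f(D)/2\rho')\big)$$
is another such cutoff. The operator $L_2^{\Phi',\Psi'}$ is Kaad's localizer for the invertible operator $mS$ and the Dirac operator $f(D)$. By his theorem and the remark after Lemma 10, its class is the right side of (1).

Let $\Psi_*$ be given by an even, compactly supported continuous function with values in $[0,1]$ that equals $1$ on the supports of all four functions. The piecewise linear path
$$(\Phi,\Psi)\to(\Phi,\Psi_*)\to(\Phi',\Psi_*)\to(\Phi',\Psi')$$
consists of cutoffs of radius $\rho_*$. Together with the path in $s$, it joins $L_{\kappa,\rho}$ to $L_2^{\Phi',\Psi'}$ through self-adjoint invertibles equal to $-\gamma$ modulo compacts. The two classes therefore agree. ∎

**Corollary 12.** *On the lattice, under the hypotheses of Proposition 11, $\nu_{B_R}(T_0,\kappa D)=\operatorname{Ind}(H)$ for all large $R$.*

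*Proof.* Since $D$ has discrete spectrum, $\Phi=\Psi=\pi_{B_R}$ is a cutoff of radius $R$. For this cutoff,
$$L_s^{\Phi,\Psi}=L_{B_R}(T_s,\kappa D_s)\oplus(-\gamma).$$
Each $T_s$ is an odd real function of $H$, so it lies in the same symmetry class. By (F1),
$$\nu_{B_R}(T_0,\kappa D)=\nu_{B_R}(mS,\kappa f(D))=\nu_{B_R}\big(S,\tfrac\kappa m f(D)\big).$$
Choose first $m$ and then $R$ large. By (F3) the right side is $\operatorname{Ind}(S)=\operatorname{Ind}(H)$. ∎

## 5. Finite volume

We return to the lattice. Let $\kappa>0$ and $\rho=(500v/\kappa)^{1/2}$. Let $\mathcal C$ be the convex set of Hamiltonians $H'$ with $\|H'\|_\sharp\le v$ and $\pi_{B_\rho}(H'-H)\pi_{B_\rho}=0$.

**Lemma 13.** *For $H'\in\mathcal C$ and $L'=\kappa D+\gamma H'$,*
$$\kappa\|D\psi\|\le8\|L'\psi\|+4\kappa\ell\|\psi\|.\tag{8}$$
*If $(H,\kappa)$ is nonresonant, the last term can be omitted.*

*Proof.* Put $\epsilon=v/(\kappa\rho^2)=1/500$, $n=\kappa\|D\psi\|$ and $L=\kappa D+\gamma H$. Let $u(x)$ equal $1$ for $|x|\le\rho/4$, equal $0$ for $|x|\ge\rho/2$, and be linear in $|x|$ in between. Put $w=1-u$.

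If $u(x)\ne u(y)$ and $z=x-y$, then $\rho/4<\max(|x|,|y|)\le3|y||z|$. Therefore
$$|u(x)-u(y)|\le\frac{4|z|}{\rho}\le\frac{48\,|z|^2|y|}{\rho^2},$$
and summing over diagonals gives $\|[H',u]\psi\|\le48\epsilon n$.

The kernel of $(H-H')u$ vanishes unless $|z|>\rho/2$. Using $\|\psi\|\le2\|D\psi\|$, we get
$$\|(H-H')u\psi\|\le8v\rho^{-2}\|\psi\|\le16\epsilon n.$$
Consequently
$$\|Lu\psi\|\le\|L'\psi\|+64\epsilon n,\qquad\|L'w\psi\|\le\|L'\psi\|+48\epsilon n.$$

The vector $w\psi$ is supported in $|x|>\rho/4$, so
$$\|L'w\psi\|^2\ge\kappa^2\|Dw\psi\|^2-\kappa v\|w\psi\|^2\ge(1-16\epsilon)\kappa^2\|Dw\psi\|^2.$$
Thus $\kappa\|Dw\psi\|\le2\|L'w\psi\|$. For the inner part, Lemma 9 gives
$$\kappa\|Du\psi\|\le2\|Lu\psi\|+2\kappa\ell\|\psi\|,$$
without the last term in the nonresonant case. Adding the two bounds gives
$$n\le4\|L'\psi\|+224\epsilon n+2\kappa\ell\|\psi\|.$$
Since $224\epsilon<\frac12$, both claims follow. ∎

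**Proof of Theorem 1.** By Lemmas 6–8, $H$ is insulating and there is $\kappa_0>0$ such that $(H,\kappa)$ is nonresonant for $\kappa\le\kappa_0$. Given $\Lambda$, Corollary 12 provides a ball $\Lambda'\supset\Lambda$ with $\nu_{\Lambda'}(H,\kappa D)=\operatorname{Ind}(H)$. The path
$$H_s=(1-s)\,\pi_{\Lambda'}H\pi_{\Lambda'}+s\,\pi_\Lambda H'\pi_\Lambda,\qquad0\le s\le1,\tag{9}$$
lies in $\mathcal C$ and in the symmetry class. By Lemma 13,
$$\|(\kappa D+\gamma H_s)\psi\|\ge\tfrac\kappa8\|D\psi\|\ge\tfrac\kappa{16}\|\psi\|.$$
These operators commute with $\pi_{\Lambda'}$, and for $s=1$ also with $\pi_\Lambda$. This proves the gap bound. By (F1) and (F2), $\nu_\Lambda(H',\kappa D)=\operatorname{Ind}(H)$. ∎

To control averages we need a bound on the error that also holds in the resonant case. The signature of a singular matrix ignores its kernel.

**Lemma 14.** *In the $\mathbb Z$ cases, for every $\kappa>0$ and every finite $\Lambda\supset B_\rho$,*
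$$|\nu_\Lambda(H,\kappa D)-\operatorname{Ind}(H)|\le C_{d,N}\,\ell^{d+1}.$$

*Proof.* The operator $T_0=H+2\kappa\ell S$ satisfies $|T_0|\ge2\kappa\ell$, so $(T_0,\kappa)$ is nonresonant. By Corollary 12 there is a ball $\Lambda'\supset\Lambda$ with $\nu_{\Lambda'}(T_0,\kappa D)=\operatorname{Ind}(H)$. Define $H_s$ by (9) with $H'=H$. Put $M_s=L_{\Lambda'}(H_s,\kappa D)$ and $\mathcal I=[-2\kappa\ell,2\kappa\ell]$.

By (8), every $\psi$ in the spectral subspace of $M_s$ for $\mathcal I$ satisfies $\|D\psi\|\le20\ell\|\psi\|$. Hence $\pi_{B_{20\ell}}$ is injective on that subspace, and $M_s$ has at most $C\ell^d$ eigenvalues in $\mathcal I$. Since $\|M_0-L_{\Lambda'}(T_0,\kappa D)\|\le2\kappa\ell$, Weyl's inequality gives
$$|\nu_{\Lambda'}(H_0,\kappa D)-\operatorname{Ind}(H)|\le C\ell^d.$$

Let $V=H_1-H_0$, so that $\|V\|_\sharp\le2v$. If $V(x,y)\ne0$, then
$$\rho^2<\max(|x|,|y|)^2\le3|x||y|\max(1,|x-y|).$$
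For a unit eigenvector $\psi$ of $M_s$ with eigenvalue in $\mathcal I$, it follows that
$$|\langle\psi,\gamma V\psi\rangle|\le6v\rho^{-2}\|D\psi\|^2\le5\kappa\ell^2.$$
So the analytic eigenvalue branches of $M_s$ move with speed at most $5\kappa\ell^2$ while they are in $\mathcal I$.

Divide $[0,1]$ into $\lceil3\ell\rceil$ equal intervals. On each of them, a branch that starts outside $\mathcal I$ cannot reach $0$, so the signature changes by at most $C\ell^d$. The same holds on any fixed reducing subspace. Sum over the intervals and apply (F2). ∎

## 6. Random Hamiltonians

**Proof of Theorem 2.** Letting $\eta\to0$ in (Weg) shows that $\ker H=0$ almost surely. For $0<|\eta|\le1$,
$$\|\eta G_\eta(x,y)\|^2\le\operatorname{tr}\frac{\eta^2}{H^2+\eta^2}(y,y)\le\operatorname{tr}1_{[-\sqrt{|\eta|},\sqrt{|\eta|}]}(H)(y,y)+N|\eta|.$$
So $\mathbb E\|\eta G_\eta(x,y)\|\le C|\eta|^{2b}$ for some $b>0$. Take the geometric mean with (Loc) and use $\|\eta G_\eta\|\le1$. For all $p\ge1$ and all $k$ this gives
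$$\mathbb E\|\eta G_\eta(x,y)\|^p\le C_k|\eta|^b(1+|x-y|)^{-k}.\tag{10}$$

Decomposing into diagonals,
$$\big\|[D,G_\eta]|D|^{-1/2}\big\|\le\sum_z|z|\Big(\sum_y|y|^{-p/2}\|G_\eta(y+z,y)\|^p\Big)^{1/p}.$$
Take $p>2d$ and $k>(d+1)p$. By (10), the right side has $L^p(\mathbb P)$ norm at most $C|\eta|^{-1+b/p}$. For $|\eta|\ge1$ the left side is at most $2v/\eta^2$. Hence
$$A=\int_{\mathbb R}\big\|[D,G_\eta]|D|^{-1/2}\big\|\,d\eta$$
has finite moments of all orders.

Since $I(r)\le Ar^{-1/2}$, condition (Res) holds almost surely. By Lemma 6, $\ell=1+144A^2$ is a localization length, and all its moments are finite.

Let $\kappa_0$ be the largest $\kappa\le1$ for which $(H,\kappa)$ is nonresonant. It is measurable, because (4) can be tested on a countable graph-dense set, and the proof of Theorem 1 applies to it. Apply Lemma 8, bound the norm in (5) by the Hilbert–Schmidt norm, and use Markov's inequality and (Weg). For every $r\ge1$ and every $p$,
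$$\mathbb P(\kappa_0<\kappa)\le\mathbb P(\ell>r)+Cr^d(\kappa r)^\alpha\le C_pr^{-p}+Cr^{d+\alpha}\kappa^\alpha .$$
Taking $r=\kappa^{-\varepsilon/(d+\alpha)}$ and $p$ large gives the first estimate.

By Theorem 1 and Lemma 14,
$$\sup_{\Lambda\supset B_\rho}|\nu_\Lambda(H,\kappa D)-\operatorname{Ind}(H)|\le C\ell^{d+1}\,1_{\{\kappa_0<\kappa\}}.$$
Since $\ell$ has all moments and $\varepsilon$ is arbitrary, Hölder's inequality gives the second estimate. ∎

**Proof of Theorem 3.** Let $0<|\eta|\le\frac12$ and $R=\eta^{-2}$. Since $d\le2$, we have $\sum_{y\in B_R}|y|^{-2}\le C\log R$. Therefore
$$\mathbb E\big\|[D,G_\eta]|D|_1^{-1}\pi_{B_R}\big\|_{HS}^2\le C\eta^{-2}\sigma(\eta)\log R .$$
Outside the ball,
$$\big\|[D,G_\eta]|D|_1^{-1}(1-\pi_{B_R})\big\|\le\frac v{\eta^2R}=v.$$
Together these give
$$\mathbb E\big\|[D,G_\eta]|D|_1^{-1}\big\|\le v+C\,\frac{\sqrt{\sigma(\eta)\log(1/|\eta|)}}{|\eta|}.$$
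The right side is integrable near $0$ by hypothesis. Away from $0$ the integrand in (Res) is at most $v/\eta^2$. So (Res) holds almost surely. ∎

## 7. Sharpness

We prove Theorem 5. Here $(\Gamma_1,\Gamma_2,\gamma)$ are the Pauli matrices.

**(a)** Let $H_\rho$ be the restriction of $H$ to $B_\rho$. Decoupling $B_\rho$ from its complement is a perturbation of rank at most $C\rho$. So $H_\rho$ has at most $C\rho$ eigenvalues in $(-2g,2g)$.

If $\operatorname{dist}(E,\operatorname{spec}H_\rho)>\kappa\rho$, the localizer has the same signature as $\gamma(H_\rho-E)$, namely $0$. This proves the claim when $\kappa\rho<g$. If $\kappa\rho\ge g$, the whole interval has length $2g\le2\kappa\rho^2$.

**(b)** Take $N=1$, and tile $\mathbb L$ by four-site plaquettes centred at the points $c\in2\mathbb Z^2$. On the central plaquette let $z=X_1+iX_2$. The functions $e_k=\frac12(\sqrt2z)^k$, $0\le k\le3$, form an orthonormal basis. They satisfy $ze_k=\pm2^{-1/2}e_{k+1}$, with indices modulo $4$. Define $he_k=h_ke_k$, where
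$$(h_0,h_1,h_2,h_3)=(1,-1,-\tfrac12,\tfrac12).$$

For $u>0$, the localizer of $uh$ on this plaquette is the direct sum of the blocks
$$\begin{pmatrix}uh_k&\pm\kappa/\sqrt2\\ \pm\kappa/\sqrt2&-uh_{k+1}\end{pmatrix}.$$
The blocks $k=1,3$ are indefinite. Block $0$ is positive definite exactly when $u>\kappa/\sqrt2$. Block $2$ is negative definite exactly when $u>\sqrt2\kappa$. So the half-signature is $1$ for $\kappa/\sqrt2<u<\sqrt2\kappa$, and it is $0$ for $u>\sqrt2\kappa$.

On a plaquette with centre $c\ne0$ we have
$$(\kappa\,\Gamma\cdot c+\gamma uh)^2\ge4\kappa^2,\qquad\|D-\Gamma\cdot c\|=2^{-1/2}.$$
The localizer there is invertible for all $u\ge0$. Its signature therefore equals that at $u=0$, which is $0$.

Let $H=\bigoplus_cu_ch$, where the $u_c$ are independent and $\mathbb P(u_c\le\eta)=\eta^\alpha$ for $\eta\in[0,1]$. Then (Loc) and (Weg) hold. Let $\Lambda$ be a union of plaquettes containing the central one. Letting $\kappa\to0$, Theorem 1 shows that $\operatorname{Ind}(H)=0$. On the other hand, for $\kappa\le2^{-1/2}$,
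$$\mathbb P(\nu_\Lambda=1)=(2^{\alpha/2}-2^{-\alpha/2})\,\kappa^\alpha .$$

**(c)** For $n\ge1$, join the two plaquettes centred at $\pm(2n,0)$. Their Hilbert space is $\mathbb C^2\otimes\mathbb C^4$, and on it
$$X_1+iX_2=2n\,\tau_3\otimes1+1\otimes z,$$
where $\tau_j$ are Pauli matrices. Put
$$\Pi=\tfrac12(1+\tau_1),\qquad M=\Pi+\delta(1-\Pi),\qquad h^{(n)}=M^{-2}\otimes h,$$
with $\delta>0$. Then $\operatorname{sgn}h^{(n)}=1\otimes\operatorname{sgn}h$, which does not couple the two plaquettes.

Take the localizer of $h^{(n)}$ at $\kappa=1$ and multiply it by $M$ on both sides. This preserves the signature. The Hamiltonian becomes $1\otimes h$, and $X_1+iX_2$ becomes $2n\delta\,\tau_3\otimes1+M^2\otimes z$. As $\delta\to0$ the matrix converges to the direct sum of $\gamma h$ and the central-plaquette localizer with $u=\kappa=1$. This limit is invertible and has half-signature $1$. Fix $\delta=\delta_n$ so small that the half-signature is $1$.

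Both $h^{(n)}$ and $D$ are invertible on the pair. So there is $K_n>1$ such that the localizer of $h^{(n)}$ has signature $0$ for $\kappa\notin[K_n^{-1},K_n]$. Choose $u_n>0$ inductively with
$$u_n\|h^{(n)}\|\le e^{-n},\qquad u_k/u_n>\max(K_k,K_n)\quad(k<n).$$

Let $H$ equal $u_nh^{(n)}$ on the $n$-th pair and $h$ on every remaining plaquette. It is injective and has exponentially decaying hopping. Its sign is $\bigoplus_c\operatorname{sgn}h$, which has finite range and has index $0$ by (b).

At $\kappa=u_n$ the $n$-th pair has half-signature $1$, and every other block has signature $0$. Hence $\nu_\Lambda(H,u_nD)=1$ on all sufficiently large centred squares made of whole plaquettes, although $u_n\to0$. ∎

## References

- [AG] M. Aizenman, G. M. Graf, *Localization bounds for an electron gas*, J. Phys. A 31 (1998).
- [AM] M. Aizenman, S. Molchanov, *Localization at large disorder and at extreme energies: an elementary derivation*, Commun. Math. Phys. 157 (1993).
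- [BJ] S. Baaj, P. Julg, *Théorie bivariante de Kasparov et opérateurs non bornés dans les C\*-modules hilbertiens*, C. R. Acad. Sci. Paris 296 (1983).
- [BES] J. Bellissard, A. van Elst, H. Schulz-Baldes, *The noncommutative geometry of the quantum Hall effect*, J. Math. Phys. 35 (1994).
- [BSW] G. Berkolaiko, J. Shapiro, B. C. White, *The Loring–Schulz-Baldes spectral localizer revisited*, arXiv:2512.21843.
- [CS] A. Cerjan, H. Schulz-Baldes, *Detecting local topology with the spectral localizer*, arXiv:2506.14174.
- [DS] N. Doll, H. Schulz-Baldes, *Skew localizer and $\mathbb Z_2$-flows for real index pairings*, Adv. Math. 392 (2021); arXiv:2101.09226.
- [vD] K. van den Dungen, *A KK-theoretic note on the spectral localiser*, arXiv:2602.20961.
- [EGS] A. Elgart, G. M. Graf, J. Schenker, *Equality of the bulk and edge Hall conductances in a mobility gap*, Commun. Math. Phys. 259 (2005).
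- [GS] J. Großmann, H. Schulz-Baldes, *Index pairings in presence of symmetries with applications to topological insulators*, Commun. Math. Phys. 343 (2016).
- [K] J. Kaad, *Spectral localizers in KK-theory*, arXiv:2508.08668.
- [LM] Y. Li, B. Mesland, *The odd spectral localiser via asymptotic morphisms and quasi-projections*, preprint (2025).
- [LS1] T. Loring, H. Schulz-Baldes, *Finite volume calculation of K-theory invariants*, New York J. Math. 23 (2017).
- [LS2] T. Loring, H. Schulz-Baldes, *The spectral localizer for even index pairings*, J. Noncommut. Geom. 14 (2020); arXiv:1802.04517.
- [LSS] E. Lozano Viesca, J. Schober, H. Schulz-Baldes, *Chern numbers as half-signature of the spectral localizer*, J. Math. Phys. 60 (2019); arXiv:1907.11382.
- [PS] E. Prodan, H. Schulz-Baldes, *Bulk and Boundary Invariants for Complex Topological Insulators*, Springer, 2016.
- [SB1] H. Schulz-Baldes, *Topological indices in condensed matter*, arXiv:2403.18948.
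- [SB2] H. Schulz-Baldes, *Spectral localizer for unbounded topological Hamiltonians*, arXiv:2610.34138.
- [St] T. Stoiber, *A spectral localizer approach to strong topological invariants in the mobility gap regime*, arXiv:2410.22214.
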